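# A Telescoping Proof of the Factor-Two Limit on Assortment Personalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallego and Berbeglia showed that a clairvoyant firm earns at most twice the revenue of the best common assortment under the random consideration set (RCS) model, the multinomial logit (MNL), the generalized attraction model (GAM) and, at the level of nests, the nested logit (NL) model. We give a simpler proof. It bounds the clairvoyant revenue by a nonnegative combination of ordinary assortment revenues whose weights add up to at most two. For the first three models the combination is a telescoping sum, which for the MNL is an exact identity. For the NL model it comes from offering a random set of nests. The proof uses no threshold, no result from optimal stopping and no structural property of optimal assortments. It also sharpens the constant and allows no-purchase alternatives inside nests.

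**Keywords:** assortment optimization, prophet inequalities, revenue-ordered assortments

## 1. Introduction

An online retailer can show each visitor a different assortment. Before investing in this ability, it would like to know how much can be gained. Gallego and Berbeglia (2021), henceforth GB, bound the gain through a clairvoyant firm, which sells every consumer the most lucrative product she would accept. Their main result is that, for four standard choice models, clairvoyance at most doubles revenue (Proposition 2 and Theorems 5, 7 and 9 of GB).

Their proof varies with the model. The RCS case invokes the classical prophet inequality. The MNL and GAM cases truncate revenues at the root of a fixed-point equation, and the MNL case also uses the monotonicity of the optimal revenue in the attraction values. The NL case adds an exchange lemma for nests. The aim of this note is to obtain the whole result without these tools.

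### 1.1. Our Contributions

- **A telescoping proof.** Let $p_k$ be the no-purchase probability, and $R_k$ the expected revenue, when the $k$ most lucrative products are offered. We show that product $k$ contributes at most $p_{k-1}R_k-p_kR_{k-1}$ to the clairvoyant firm. Summing over $k$ proves the result for the RCS model, the MNL and the GAM, with the constant $1+p_1-p_n$ in place of 2 (Theorem 2).

- **The NL model by one expectation.** No set of nests earns more than the optimal revenue. Averaging this fact over a random set of nests gives the factor two (Theorem 3). The argument permits no-purchase alternatives inside nests, a case left open in Remark 3 of GB.

- **The remaining bounds.** For completeness, Section 5 recovers GB's general sufficient condition and their tight factor-$n$ bound. Neither is used in the main proof.

### 1.2. Related literature

The prophet inequality goes back to Krengel and Sucheston (1977). Samuel-Cahn (1984) proved it with a single threshold, and the fixed-point argument of GB is of this type. Goyal et al. (2023) and El Housni and Hennebelle (2026) use thresholds to obtain factor-two guarantees for related MNL problems with random products. The former also refine the constant to one plus a purchase probability.

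Rubinstein et al. (2020) showed that, for independent rewards, the threshold may be drawn from the law of the maximum; see also Zhang (2026). Closest to our work, Correa et al. (2026, Corollary 3) rederive this fact by passing to a continuum of independent Bernoulli rewards and integrating a differential equation for the value of a threshold. They obtain an exact identity, and for independent rewards our sum is its finite counterpart. What we add is that the finite version needs no limit or differential equation, and that independence can be replaced by a monotonicity condition which the MNL and the GAM satisfy.

The plot of revenue against purchase probability comes from Talluri and van Ryzin (2004). Our NL argument combines two known ideas. One is to realize prescribed logit sales by a random assortment (Topaloglu 2013, Gallego et al. 2015). The other is to imitate a scaled-down copy of the benchmark's sales (Alaei 2014). Our tight examples are adapted from GB.

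## 2. Assortment Optimization and the Clairvoyant Firm

### 2.1. Choice Models and Assortments

The products $N=[n]:=\{1,\dots,n\}$ have revenues $r_1\ge\dots\ge r_n>0$. A random consumer selects one element of $S\cup\{0\}$ from each assortment $S\subset N$, where $0$ means no purchase. Let $\mathcal P(i,S)$ be the probability that she selects $i$, and put

$$R(S):=\sum_{i\in S}r_i\mathcal P(i,S),\qquad \mathcal R^*:=\max_{S\subset N}R(S),\qquad \mathcal R^o:=\max_{k\in N}R([k]).$$

We abbreviate $R_k:=R([k])$ and $p_k:=\mathcal P(0,[k])$, so that $R_0=0$ and $p_0=1$. By convention $p_{n+1}:=0$.

### 2.2. The Clairvoyant Firm

Let $B_i=1$ if the consumer selects $i$ from some assortment, and $B_i=0$ otherwise. Put $q_i:=\Pr(B_i=1)$. The clairvoyant firm earns $\bar{\mathcal R}:=E[\max_i r_iB_i]$. We use one of GB's rationality assumptions.

**R2:** If $S$ contains a product with $B_i=1$, the consumer makes a purchase from $S$.

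Every random utility model satisfies R2. As in GB, it is part of the setting for independent $B_i$, the MNL and the GAM. We do not assume it for the NL model.

Under R2, the consumer leaves $[k]$ without buying exactly when $B_1=\dots=B_k=0$. Hence $p_k$ is nonincreasing, and $k$ is the first index with $B_k=1$ with probability $p_{k-1}-p_k$. This gives GB's formula

$$\bar{\mathcal R}=\sum_{k=1}^n r_k(p_{k-1}-p_k).\tag{1}$$

## 3. Prophet Inequalities by Telescoping

Here is the result to be proved. The models and the nest-clairvoyant revenue $\bar{\mathcal R}^{\rm nest}$ are defined in Section 4. All proofs are in the Appendix.

**Theorem 1 (Gallego and Berbeglia).** *For models with independent $B_i$, including the RCS model, and for the MNL and the GAM,*

$$\bar{\mathcal R}\le 2\mathcal R^o\le2\mathcal R^*.$$

*For the NL model, $\bar{\mathcal R}^{\rm nest}\le2\mathcal R^*$. The constant 2 is best possible for each of the four models.*

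The first three models are handled by a single condition. It says that adding the next product takes proportionally no more demand from any earlier product than from the no-purchase alternative.

**Theorem 2.** *Assume R2 and*

$$p_{k-1}\,\mathcal P(i,[k])\ \ge\ p_k\,\mathcal P(i,[k-1])\qquad\text{for all }1\le i<k\le n.\tag{2}$$

*Then*

$$\bar{\mathcal R}\ \le\ \sum_{k=1}^n(p_{k-1}-p_{k+1})R_k\ \le\ (1+p_1-p_n)\,\mathcal R^o\ \le\ 2\mathcal R^o.\tag{3}$$

*The first inequality is an equality if (2) always holds with equality.*

A picture explains the constant. Plot the points $z_k=(p_k,R_k)$. The quantity $p_{k-1}R_k-p_kR_{k-1}$, which bounds the $k$th term of (1), is twice the area of the triangle with vertices $(0,0)$, $z_{k-1}$ and $z_k$. These triangles fan out from the origin without overlapping, inside a rectangle of width $1$ and height $\mathcal R^o$. The factor two is the one in the formula for the area of a triangle.

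## 4. Application to the Four Choice Models

### 4.1. Independent $B_i$ and the RCS Model

In the RCS model of Manzini and Mariotti (2014), the consumer notices product $i$ with probability $q_i$, independently across products. She buys the best offered product that she notices, according to a fixed ranking. Thus the $B_i$ are independent and R2 holds.

**Proposition 1.** *If the $B_i$ are independent and R2 holds, then $\bar{\mathcal R}\le(1+p_1-p_n)\mathcal R^o$.*

### 4.2. The MNL and the GAM

The GAM has attraction values $v_i>0$ and shadow values $w_i\in[0,v_i]$, and

$$\mathcal P(i,S)=\frac{v_i}{1+\sum_{j\in S}v_j+\sum_{j\notin S}w_j},\qquad i\in S.$$

The MNL is the case $w=0$.

**Proposition 2.** *The GAM satisfies (2), and the MNL satisfies it with equality.*

For the MNL we therefore have the identity

$$\bar{\mathcal R}=\sum_{k=1}^n(p_{k-1}-p_{k+1})R_k.$$

If all $v_i=1$, then (3) gives $\bar{\mathcal R}\le\big(\tfrac32-\tfrac1{n+1}\big)\mathcal R^o$. This contains the bound of $1.5$ in Theorem 6 of GB.

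### 4.3. The Nested Logit Model

The products are partitioned into nests $N_\ell$, $\ell\in K$. The parameters are $v_0>0$, attraction values $v_j>0$, exponents $\gamma_\ell\ge0$ and within-nest no-purchase values $v_{0\ell}\ge0$. GB treat the case in which all $v_{0\ell}=0$. With the conventions $0^0=0$ and $0/0=0$, put

$$V_\ell(S):=\Big(v_{0\ell}+\sum_{j\in S\cap N_\ell}v_j\Big)^{\gamma_\ell},\qquad \rho_\ell(S):=\frac{\sum_{j\in S\cap N_\ell}r_jv_j}{v_{0\ell}+\sum_{j\in S\cap N_\ell}v_j}.$$

Nest $\ell$ is selected with probability

$$Q(\ell,S):=\frac{V_\ell(S)}{v_0+\sum_{m\in K}V_m(S)},$$

and $R(S)=\sum_\ell Q(\ell,S)\rho_\ell(S)$.

The nest-clairvoyant firm fixes $S$ and observes which nests the consumer would select if only that nest's part of $S$ were offered. These observations are Bernoulli variables $B_\ell(S)$ with means $Q(\ell,S\cap N_\ell)$. The firm earns

$$\bar{\mathcal R}^{\rm nest}:=\max_{S\subset N}E\big[\max_{\ell\in K}\rho_\ell(S)B_\ell(S)\big].$$

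GB do not specify the joint law of the $B_\ell(S)$, so we allow any joint law. The NL model needs only the case $\phi=1$ of the following lemma.

**Lemma 1.** *Let $\phi>0$, and let finitely many numbers $\rho_i,a_i\ge0$ satisfy*

$$\sum_{i\in T}\rho_ia_i\le c\Big(1+\sum_{i\in T}a_i\Big)\quad\text{for every set }T\text{ of indices}.\tag{4}$$

*If $B_i$ are Bernoulli variables with $\phi\Pr(B_i=1)\le a_i$, then $E[\max_i\rho_iB_i]\le(1+1/\phi)\,c$.*

**Theorem 3.** *For all exponents $\gamma_\ell\ge0$ and all $v_{0\ell}\ge0$, we have $\bar{\mathcal R}^{\rm nest}\le2\mathcal R^*$.*

## 5. Discussion

The main theorem follows from one telescoping sum and one expectation. We close with the two other general bounds of GB.

### 5.1. The sufficient condition of Gallego and Berbeglia

Theorem 2 of GB is a criterion involving one particular assortment, and it does not require R2. It follows from Lemma 1 together with a short computation of theirs. We claim no simplification of this auxiliary result.

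**Proposition 3.** *Let $\phi>0$, let $\tau$ solve $\tau=\phi\sum_i(r_i-\tau)^+q_i$, and let $S=\{i:r_i>\tau\}$. If $\mathcal P(i,S)\ge\phi q_i\mathcal P(0,S)$ for all $i\in S$, then $\mathcal R^o\ge\frac{\phi}{1+\phi}\bar{\mathcal R}$.*

### 5.2. Models without further structure

Without condition (2), every $R_k$ can still be given weight one. This yields Theorem 4 of GB.

**Proposition 4.** *Under R2, $\bar{\mathcal R}\le n\mathcal R^o$. For every $\delta\in(0,1)$ there is a Markov chain choice model with $\mathcal R^*=1$ and $\bar{\mathcal R}=1+(n-1)(1-\delta)$, in which a firm that observes consumer types earns $\bar{\mathcal R}$.*

## 6. Appendix

**Proof of Theorem 2.** Fix $k$. The numbers

$$d_i:=p_{k-1}\mathcal P(i,[k])-p_k\mathcal P(i,[k-1]),\qquad i\in[k],$$

are nonnegative, by (2) and $\mathcal P(k,[k-1])=0$. Their sum is $p_{k-1}(1-p_k)-p_k(1-p_{k-1})=p_{k-1}-p_k$. Since $r_i\ge r_k$ on $[k]$,

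$$r_k(p_{k-1}-p_k)\ \le\ \sum_{i\le k}r_id_i\ =\ p_{k-1}R_k-p_kR_{k-1},\tag{5}$$

with equality if $d_i=0$ for all $i<k$. Sum over $k$ and use (1) to get the first inequality of (3). The weights $p_{k-1}-p_{k+1}$ are nonnegative and telescope to $1+p_1-p_n$, which gives the rest. ∎

**Proof of Proposition 1.** Replace the consumer by one who selects the highest-index offered product with $B_i=1$, if there is one. This preserves the $B_i$, the $p_k$ and $\bar{\mathcal R}$, and it raises no $R(S)$. For $0\le i<k$, the new consumer selects $i$ from $[k]$ exactly when she selects $i$ from $[k-1]$ and $B_k=0$. By independence,

$$\mathcal P(i,[k])=(1-q_k)\mathcal P(i,[k-1]).$$

As this includes $i=0$, condition (2) holds with equality, and Theorem 2 applies. ∎

**Proof of Proposition 2.** The ratio $\mathcal P(i,S)/\mathcal P(0,S)=v_i/(1+\sum_{j\notin S}w_j)$ is nondecreasing in $S\ni i$, and it is constant if $w=0$. ∎

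**Proof of Lemma 1.** Among the indices with $B_i=1$, if any, pick one with the largest $\rho_i$. Let $x_i$ be the probability that $i$ is picked. Then

$$E[\max_i\rho_iB_i]=\sum_i\rho_ix_i,\qquad \sum_ix_i\le1,\qquad \phi x_i\le a_i.$$

Form $T$ by including each $i$ with probability $\phi x_i/a_i$ (zero if $a_i=0$). Taking expectations in (4) gives

$$\phi\sum_i\rho_ix_i\le c\Big(1+\phi\sum_ix_i\Big)\le c(1+\phi).\qquad∎$$

**Proof of Theorem 3.** Fix $S$, and put $u:=v_0+\sum_mV_m(\emptyset)$ and $a_\ell:=V_\ell(S)/u$. For $T\subset K$, let $S_T$ be the part of $S$ in the nests of $T$. The denominator of $Q(\cdot,S_T)$ is

$$v_0+\sum_{\ell\in T}V_\ell(S)+\sum_{m\notin T}V_m(\emptyset),$$

which lies between $u$ and $u\,(1+\sum_{\ell\in T}a_\ell)$. The lower bound, with $T=\{\ell\}$, gives $\Pr(B_\ell(S)=1)\le a_\ell$. The upper bound gives

$$\mathcal R^*\ \ge\ R(S_T)\ \ge\ \frac{\sum_{\ell\in T}\rho_\ell(S)\,a_\ell}{1+\sum_{\ell\in T}a_\ell}.$$

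Apply Lemma 1 with $c=\mathcal R^*$ and $\phi=1$, and maximize over $S$. ∎

**Proof of Theorem 1.** The inequalities follow from Theorems 2 and 3 and Propositions 1 and 2. It remains to show tightness.

Take $n=2$, any $1>p_1>p_2>0$, $r_1=1$ and $r_2=1-p_1$. These $p_k$ arise from the MNL with $v_k=1/p_k-1/p_{k-1}$. They also arise from the RCS model with $q_k=1-p_k/p_{k-1}$ and product 2 ranked first. In both models $R_1=r_2$, and equality in (5) gives $R_2=r_2$. Since $R(\{2\})\le r_2$, we have $\mathcal R^*=r_2$.

By (1), $\bar{\mathcal R}=(1+p_1-p_2)r_2$, so $\bar{\mathcal R}/\mathcal R^*\to2$ as $p_1\to1$ and $p_2\to0$. The MNL is a GAM. It is also an NL model with singleton nests, $v_0=\gamma_\ell=1$ and $v_{0\ell}=0$, in which the nest-clairvoyant firm with $S=N$ earns $\bar{\mathcal R}$. ∎

**Proof of Proposition 3.** By the definition of $\tau$, we have $\sum_{i\in T}(r_i-\tau)\phi q_i\le\tau$ for every $T$. This is (4) with $\rho_i=r_i$, $a_i=\phi q_i$ and $c=\tau$. Lemma 1 gives $\bar{\mathcal R}\le(1+1/\phi)\tau$. Moreover,

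$$R(S)-\tau=\sum_{i\in S}(r_i-\tau)\mathcal P(i,S)-\tau\mathcal P(0,S)\ \ge\ \mathcal P(0,S)\Big(\phi\sum_{i\in S}(r_i-\tau)q_i-\tau\Big)=0,$$

so $\mathcal R^o\ge R(S)\ge\tau$. ∎

**Proof of Proposition 4.** The $k$th term of (1) is at most $r_k(1-p_k)\le R_k$, which proves the bound.

For the example, the consumer visits products $n,n-1,\dots,1$ in turn. Before each visit she continues with probability $\delta$ and otherwise leaves. She buys the first offered product that she visits. She reaches $i$ with probability $\delta^{n+1-i}$, and we set $r_i=\delta^{i-n-1}$. A nonempty assortment sells only its highest-index product, so it earns exactly 1.

Let the consumer's type be the last product $j$ that she would visit, if any. Offering $\{j\}$ to type $j$ is what the clairvoyant firm does. Type 1 contributes $1$ to the expected revenue, and each of the types $2,\dots,n$ contributes $1-\delta$. ∎
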